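\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainlemma}{Main Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Hn}{\mathcal H^{d-1}}
\newcommand{\per}{\mathcal P}
\newcommand{\nl}{\mathcal V}
\newcommand{\en}{\mathcal E_\gamma}
\newcommand{\D}{\mathcal D}
\newcommand{\e}{\varepsilon}
\newcommand{\hK}{\tfrac12K}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\conv}{conv}
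\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Minimality of Wulff shapes]{Minimality of Wulff shapes in a nonlocal isoperimetric problem with arbitrary anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the liquid drop energy with an arbitrary convex surface tension and a Riesz repulsion, in every dimension and for every Riesz exponent. We prove that the Wulff shape is a global minimizer for small mass if and only if the mean of its potential over the boundary points with a given normal does not depend on the normal. For a polytope this says that the potential has the same average on all facets. No symmetry or regularity is assumed, and the range of minimality is determined up to a factor that is independent of the anisotropy. We also obtain the sharp exponent in the strong form of the quantitative Wulff inequality for every surface tension.
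\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $d\ge2$, $\alpha\in(0,d)$ and $\gamma>0$. This paper concerns the variational problem
\begin{equation}\label{eq:min}
\min\bigl\{\en(E)\,:\,E\subset\R^d\text{ of finite perimeter},\ |E|=1\bigr\}
\end{equation}
for the energy
\begin{equation}\label{eq:energy}
\en(E):=\int_{\partial^*E}\psi(\nu_E)\dd\Hn+\gamma\int_E\int_E\frac{\dd x\dd y}{|x-y|^\alpha}.
\end{equation}
The surface tension $\psi$ is any convex, positively one-homogeneous function that is positive away from the origin. For $\gamma=0$ the solution is the Wulff shape $K$ of $\psi$, which we normalize to have unit volume. We ask for which $\psi$ it is still the solution for small $\gamma>0$, that is, after scaling, for small mass.

When $\psi$ is a multiple of the Euclidean norm, \eqref{eq:min} is Gamow's liquid drop model, and the ball is the only minimizer for small $\gamma$ \cite{KM,Ju,BC,FFMMM}. For $d=3$ and $\alpha=1$ the exact threshold was recently found by Chodosh and Gianocca \cite{CG}. The anisotropic problem is due to Choksi, Neumayer and Topaloglu \cite{CNT}. They proved existence for small $\gamma$ and showed that the square is a minimizer for its own surface tension. They also showed, for a range of $\alpha$ later completed through \cite{GPSY}, that a smooth uniformly convex Wulff shape other than the ball is never a minimizer. The minimizers in the smooth case were studied further in \cite{MT}.

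The closest earlier work is that of Bonacini, Cristoferi and Topaloglu \cite[Theorems 2.5 and 5.3]{BCT}. They proved that a polytope whose symmetry group is transitive on the facets is the unique minimizer for $\gamma$ below a threshold depending on the polytope. For polygons they derived a necessary condition for minimality: the Riesz potential must have the same average on all sides. They left open the classification of the crystalline surface tensions whose Wulff shape is a minimizer for small $\gamma$.

We show that their necessary condition is also sufficient, and that a natural extension of it decides the question for all surface tensions, crystalline or not. Our results are the following.

\begin{itemize}\setlength\itemsep{.6em}
\item The Wulff shape solves \eqref{eq:min} for some $\gamma>0$ if and only if it is \emph{balanced} in the sense of Definition~\ref{def:bal}. In that case it is the unique solution for all $\gamma$ below a threshold comparable to the reciprocal of its Riesz energy. In particular one range $0<\gamma<\gamma_0(d,\alpha)$ works for all balanced shapes. If $K$ is not balanced, the distance of the minimizers from $K$ is exactly of order $\gamma$ (Theorem~\ref{thm:main}).
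\item Besides the ball and the polytopes of \cite{BCT}, the balanced bodies include all simplices, all right circular cones, and polytopes with arbitrarily many facets and no symmetry (Proposition~\ref{prop:examples}).
\item For every surface tension the isoperimetric deficit controls the square of the oscillation index (Theorem~\ref{thm:osc}). This exponent was predicted by Neumayer \cite{Ne}. It was known for isotropic \cite{FJ}, uniformly elliptic \cite{Ne} and crystalline \cite{Ne,DM} surface tensions.
\end{itemize}

The proof in \cite{BCT} has two steps. The structure theorems of Figalli--Maggi \cite{FM} and Figalli--Zhang \cite{FZ} reduce the problem to polytopes with facets parallel to those of $K$, and symmetry gives a quadratic bound for the nonlocal energy of these. We keep this scheme and replace both steps. First we show that every set can be approximated by a convex body, with an error that is \emph{linear} in the isoperimetric deficit and a constant that depends only on $d$. Then we prove a one-sided quadratic bound for all convex competitors. It comes from the Brunn--Minkowski inequality for truncated Steiner symmetrals, and it needs no symmetry of $K$ and no smoothness of the kernel.

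Two things are not achieved here. We determine the threshold only up to a factor depending on $d$ and $\alpha$. Also, our criterion is an integral identity, and we do not list all of its solutions.

\subsection*{Structure of the paper}
Section~\ref{sec:main} fixes the notation and contains the statements. The approximation by convex bodies is proved in Section~\ref{sec:linear} and the quadratic bound in Section~\ref{sec:quadratic}. They are combined in Section~\ref{sec:proofs}. Section~\ref{sec:kernels} extends the main theorem to general kernels.

\section{Definitions and main results}\label{sec:main}

\subsection{The energy functional}
We refer to \cite{Ma} for sets of finite perimeter and to \cite{Sch} for convex geometry. A \emph{convex body} is a compact convex set $L\subset\R^d$ with nonempty interior, and $h_L(\xi):=\max_{x\in L}x\cdot\xi$ is its support function.

The Wulff shape of $\psi$ is the convex body $K$ with $h_K=\psi$. It contains the origin in its interior, and its gauge is $\psi_*(x):=\min\{s\ge0:x\in sK\}$. Thus $x\cdot\xi\le\psi_*(x)\psi(\xi)$. Multiplying $\psi$ by a constant only rescales $\gamma$, so \emph{we always assume $|K|=1$}. We set
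\[
\per(E):=\int_{\partial^*E}\psi(\nu_E)\dd\Hn .
\]
On sets of finite volume this quantity does not change if $K$ is translated. The surface area measure $S_K$ is the image of $\Hn|_{\partial K}$ under the Gauss map $\nu_K$. Its support is not contained in a closed hemisphere. The Wulff inequality and Minkowski's first inequality read
\begin{equation}\label{eq:wulff}
\per(E)\ge d\,|E|^{\frac{d-1}d},\qquad \int h_L\dd S_K\ge d\,|L|^{\frac1d},
\end{equation}
for sets $E$ of finite volume and convex bodies $L$. For $|E|=|L|=1$ we define the corresponding deficits
\[
\D(E):=\per(E)-d,\qquad \D^*(L):=\int h_L\dd S_K-d .
\]
Both are nonnegative and vanish at $K$. By \cite{FMP} there is $c_d>0$ such that
\begin{equation}\label{eq:fmp}
\D(E)\ge c_d\,\mathcal A(E)^2,\qquad\text{where }\ \mathcal A(E):=\min_{x\in\R^d}|E\triangle(x+K)| .
\end{equation}
By the theory of mixed volumes, $|K+tL|$ and $\per(K+tL)$ are polynomials in $t\ge0$, and
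\begin{equation}\label{eq:poly}
|K+tL|=1+t\!\int h_L\dd S_K+O(t^2),\qquad \per(K+tL)=d+(d-1)\,t\!\int h_L\dd S_K+O(t^2).
\end{equation}

For the nonlocal term we write $k(z):=|z|^{-\alpha}$. The potential, the covariogram and the nonlocal energy of $E$ are
\[
v_E(x):=\int_Ek(x-y)\dd y,\qquad g_E(z):=|E\cap(E+z)|,\qquad \nl(E):=\int_Ev_E=\int_{\R^d}k\,g_E .
\]
So $\en=\per+\gamma\nl$. For sets of unit volume one has (see \cite[Lemma 3.1]{BCT})
\begin{equation}\label{eq:lip}
|\nl(E)-\nl(F)|\le C_{d,\alpha}|E\triangle F| .
\end{equation}

We define the \emph{minimality threshold} of $K$ by
\begin{equation}\label{eq:threshold}
\gamma_*(K):=\inf\Bigl\{\frac{\D(E)}{\nl(K)-\nl(E)}\,:\,|E|=1,\ \nl(E)<\nl(K)\Bigr\}.
\end{equation}
Then $K$ solves \eqref{eq:min} exactly when $\gamma\le\gamma_*(K)$. If $\gamma<\gamma_*(K)$, then
\[
\en(E)-\en(K)\ge\Bigl(1-\frac\gamma{\gamma_*(K)}\Bigr)\D(E)\qquad\text{whenever }|E|=1,
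\]
so by \eqref{eq:fmp} the solution is unique up to translations and null sets.

\subsection{A class of convex bodies, and their variations}
Let $\Omega\subset\Sp$ be closed and not contained in a closed hemisphere. A positive function $h\in C(\Omega)$ defines the convex body
\[
[h]:=\{x\in\R^d\,:\,x\cdot\xi\le h(\xi)\text{ for all }\xi\in\Omega\}.
\]
Varying $h$ moves the bounding hyperplanes without tilting them. The following condition expresses that $\nl$ is stationary, at fixed volume, under such variations (see Lemma~\ref{lem:var}).

\begin{definition}\label{def:bal}
A convex body $K$ is \emph{balanced} if there is $\lambda\in\R$ such that
\begin{equation}\label{eq:bal}
\int_{\partial K}v_K\,f(\nu_K)\dd\Hn=\lambda\int_{\partial K}f(\nu_K)\dd\Hn\qquad\text{for all }f\in C(\Sp).
\end{equation}
\end{definition}

\begin{remark}
A polytope with facets $F_1,\dots,F_n$ is balanced if and only if
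\begin{equation}\label{eq:facets}
\frac1{\Hn(F_i)}\int_{F_i}v_K\dd\Hn\quad\text{does not depend on }i.
\end{equation}
For polygons this is the criticality condition of \cite[Remark 2.6]{BCT}. In general, let $\mu_K$ be the image of $v_K\Hn|_{\partial K}$ under $\nu_K$. Up to a constant factor, this is the chord measure of order $d+1-\alpha$ of Lutwak, Xi, Yang and Zhang \cite{LXYZ}. Condition \eqref{eq:bal} says that $\mu_K=\lambda S_K$.
\end{remark}

\begin{proposition}[Examples]\label{prop:examples}\leavevmode
\begin{enumerate}
\item[(a)] If the symmetry group of $K$ acts transitively on $\supp S_K$, then $K$ is balanced.
\item[(b)] All simplices and all right circular cones are balanced.
\item[(c)] For every $\Omega$ as above there is a balanced body with $\supp S_K\subset\Omega$. There are balanced polytopes with arbitrarily many facets and trivial symmetry group.
\item[(d)] The only strictly convex balanced bodies are balls.
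\end{enumerate}
\end{proposition}

Item (a) covers the ball and the polytopes of \cite{BCT}. That triangles satisfy \eqref{eq:facets} was noticed in \cite{BCT2}. Item (d) reduces to the known characterization of balls by a potential that is constant on the boundary, see \cite{CNT,GPSY}.

\subsection{Main results}

\begin{theorem}[Characterization of minimality]\label{thm:main}
Let $d\ge2$ and $\alpha\in(0,d)$, and let $\psi$ be any surface tension, with Wulff shape $K$ of unit volume.
\begin{enumerate}
\item[(i)] If $K$ is balanced, then
\begin{equation}\label{eq:main}
\frac{c_d}{\nl(K)}\le\gamma_*(K)\le\frac{d\,(2^{1/d}-1)}{1-2^{\alpha/d-1}}\;\frac1{\nl(K)},
\end{equation}
where $c_d>0$ depends only on $d$. In particular, for $\gamma<c_d/\nl(K)$ the translates of $K$ are the only solutions of \eqref{eq:min}.
\item[(ii)] If $K$ is not balanced, then it does not solve \eqref{eq:min} for any $\gamma>0$. Moreover, there are $c,C,\gamma_1>0$, depending on $K$ and $\alpha$, such that for $\gamma<\gamma_1$ every solution $E_\gamma$ satisfies $c\gamma\le\mathcal A(E_\gamma)\le C\gamma$.
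\end{enumerate}
\end{theorem}

Thus a polytope is a minimizer for small $\gamma$ if and only if it satisfies \eqref{eq:facets}. By the Riesz rearrangement inequality, $\nl(K)\le\nl(B)$ for the ball $B$ of unit volume. Hence $\gamma_*(K)\ge c_d/\nl(B)$ for all balanced bodies, whatever their eccentricity or number of facets.

The lower bound in \eqref{eq:main} rests on the next two statements. They hold for every $K$, with constants $C_d$ depending only on $d$.

\begin{mainlemma}[Linear approximation by convex bodies]
For every set $E$ of finite perimeter with $|E|=1$ there is a convex body $L$ with $|L|=1$ such that
\[
|E\triangle L|+\D^*(L)\le C_d\,\D(E).
\]
One can take for $L$ an intersection of half-spaces with outer normals in $\supp S_K$.
\end{mainlemma}

For a polytope $K$, the bound on $|E\triangle L|$ with a constant depending on $K$ follows from the stability theorem of Figalli and Zhang \cite{FZ}. The Main Lemma is also an isoperimetric counterpart of the linear stability of the Brunn--Minkowski inequality proved by Figalli, van Hintum and Tiba \cite{FHT}. Our proof uses neither result.

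\begin{proposition}[Quadratic bound]\label{prop:quad}
For every convex body $L$ with $|L|=1$,
\begin{equation}\label{eq:quad}
\int_{K-K}k\,g_L\ \ge\ \nl(K)+2\int_{\partial K}v_K\,(h_L-\psi)(\nu_K)\dd\Hn-C_d\,\D^*(L)\int_{K-K}k .
\end{equation}
\end{proposition}

The left-hand side is at most $\nl(L)$, and the boundary integral is the first variation of $\nl$. So $\D^*(L)$ plays the role of a second-order remainder.

One step in the proof of the Main Lemma gives our last result. The integral in it is, up to normalization, the one that defines the squared oscillation index in \cite{FJ,Ne}.

\begin{theorem}[Strong form of the quantitative Wulff inequality]\label{thm:osc}
Let $\kappa\ge1$ be such that $-K\subset\kappa K$. For every set $E$ of finite perimeter with $|E|=1$ there is $y\in\R^d$ such that
\[
\int_{\partial^*E}\Bigl(\psi(\nu_E)-\frac{(x-y)\cdot\nu_E}{\psi_*(x-y)}\Bigr)\dd\Hn\le C_{d,\kappa}\,\D(E).
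\]
\end{theorem}

\section{Proof of the linear approximation}\label{sec:linear}

Until the proof of the Main Lemma we assume that
\begin{equation}\label{eq:position}
B_{1/R}\subset K\subset B_R .
\end{equation}
The positive constants $c$, $C$ and $\delta_0$ depend only on $d$ and $R$. Constants $C_T$ may also depend on a parameter $T$.

The plan is as follows. We remove from $E$ a part of volume at most $\D(E)$, so that what remains has mean curvature bounded above in a variational sense. This property passes to the parallel sets, and it lets us bound their volume by Gronwall's lemma. Large parallel sets are then compared with those of the convex hull.

Set $J(F):=\per(F)-(d+1)|F|$. We call a set $G$ of finite perimeter and finite volume \emph{inward minimizing} if $J(G)\le J(F)$ for all $F\subset G$, that is,
\begin{equation}\label{eq:inward}
\per(G)\le\per(F)+(d+1)|G\setminus F|\qquad\text{for all }F\subset G .
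\end{equation}

\begin{lemma}\label{lem:select}
Let $|E|=1$ and $\D(E)\le\frac12$. There is $G_0\subset E$ with $|G_0|\ge1-\D(E)$ such that $G:=|G_0|^{-1/d}G_0$ is inward minimizing and $\D(G)\le2(d+1)\D(E)$.
\end{lemma}

\begin{proof}
Let $G_0$ minimize $J$ among the subsets of $E$. It exists by compactness and lower semicontinuity, since $|E|<\infty$, and it is inward minimizing. By \eqref{eq:wulff} we have $\per(G_0)\ge d|G_0|$, so
\[
-|G_0|\le J(G_0)\le J(E)=\D(E)-1 .
\]
The inequality $J(G_0)\le J(E)$ also gives $\per(G_0)\le\per(E)$. Hence $\per(G)\le(d+\D(E))/(1-\D(E))$, which gives the bound on $\D(G)$. Finally, \eqref{eq:inward} is preserved by dilations with factor at least one.
\end{proof}

In the next three lemmas we assume, with $\delta_0$ small enough, that
\begin{equation}\label{eq:H}
G\text{ is inward minimizing},\qquad|G|=1,\qquad\D(G)\le\delta,\qquad0<\delta\le\delta_0 .
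\end{equation}
The idea of obtaining a trace inequality by discarding a small part of the set, and of applying it to the optimal transport map, is due to Figalli, Maggi and Pratelli \cite{FMP}. We will apply it to the square of the displacement.

\begin{lemma}\label{lem:trace}
Assume \eqref{eq:H}. After modification on a null set, $G$ is compact, $\diam G\le C$, and
\begin{equation}\label{eq:density}
|G\cap B_s(x)|\ge\min\{cs^d,\tfrac12\}\qquad\text{for all }x\in G,\ s>0 .
\end{equation}
Moreover, if $w\ge0$ is locally Lipschitz and $|G\cap\{w>0\}|\le\frac12$, then
\begin{equation}\label{eq:trace}
\int_Gw\dd x+\int_{\partial^*G}w\dd\Hn\le C\int_G|\nabla w|\dd x .
\end{equation}
\end{lemma}

\begin{proof}
Let $w$ be any Lipschitz function. Put $F_s:=G\cap\{w>s\}$ and $I(s):=\Hn(G^{(1)}\cap\{w=s\})$, where $G^{(1)}$ is the set of density points of $G$. We claim that
\begin{equation}\label{eq:rel}
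\per(F_s)\le C\,I(s)\qquad\text{for a.e. $s$ such that }m:=|F_s|\le\tfrac12 .
\end{equation}
By \cite[Theorem 16.3]{Ma}, for a.e.\ $s$,
\[
\per(F_s)+\per(G\setminus F_s)\le\per(G)+2R\,I(s).
\]
Combining this first with \eqref{eq:inward} and then with \eqref{eq:wulff}, we get
\[
\per(F_s)\le2R\,I(s)+(d+1)m,\qquad 2R\,I(s)\ge d\bigl(m^{\frac{d-1}d}+(1-m)^{\frac{d-1}d}-1\bigr)-\delta .
\]
Let $m_0:=(d/(2d+2))^d$. If $m\le m_0$, then $(d+1)m\le\frac d2m^{(d-1)/d}\le\frac12\per(F_s)$, and the first inequality gives \eqref{eq:rel}. If $m_0\le m\le\frac12$ and $\delta_0$ is small, the second inequality gives $I(s)\ge c$, and \eqref{eq:rel} again follows from the first.

Let $x$ lie in the support of the measure $\chi_G\dd x$, and put $m(s):=|G\cap B_s(x)|>0$. By \eqref{eq:wulff} and \eqref{eq:rel} with $w=-|\cdot-x|$, we have $m^{(d-1)/d}\le Cm'$ a.e.\ on $\{m\le\frac12\}$. Thus $m(s)\ge cs^d$ as long as $m(s)\le\frac12$. By Lebesgue's density theorem the support differs from $G$ by a null set, and we take it as the representative of $G$. This proves \eqref{eq:density}. It also shows that $m(C)>\frac12$ for some $C$. So any two balls of radius $C$ centred in $G$ intersect, and $\diam G\le2C$.

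Since $G$ is bounded, we may assume in \eqref{eq:trace} that $w$ is Lipschitz. For a.e.\ $s>0$,
\[
|F_s|+\Hn(\partial^*G\cap\{w>s\})\le C\per(F_s)\le C\,I(s).
\]
Integration in $s$ and the coarea formula give \eqref{eq:trace}.
\end{proof}

Fix a smooth nondecreasing function $\chi:[0,\infty)\to[0,1]$ with $\chi=0$ near $0$ and $\chi=1$ on $[\frac12,\infty)$. We write
\[
r:=\psi_*(x),\qquad\pi(x):=\chi(r)\,\frac xr\in K .
\]

\begin{lemma}\label{lem:osc}
Assume \eqref{eq:H}. After a translation of $G$,
\begin{gather}
\Hn(\partial^*G\cap\hK)+|\hK\setminus G|^{\frac{d-1}d}\le C\delta,\label{eq:core}\\
\int_{\partial^*G}\bigl(\psi(\nu_G)-\pi\cdot\nu_G\bigr)\dd\Hn\le C\delta.\label{eq:osc}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: a smooth transport map.} For a matrix $A$ let $\Theta(A):=\min\{|A-I|,|A-I|^2\}$. If $A$ is symmetric and positive semidefinite, then
\begin{equation}\label{eq:matrix}
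c\,\Theta(A)\le\tr A-d+4d\,(1-\det A)_+ .
\end{equation}
Indeed, if $\det A<\frac12$, the right-hand side is at least $\tr A+d\ge|A-I|$. If $\det A\ge\frac12$, it is at least
\[
\tr A-d-\log\det A=\sum_i(\lambda_i-1-\log\lambda_i),
\]
where the $\lambda_i$ are the eigenvalues of $A$, and $t-1-\log t\ge c\min\{|t-1|,|t-1|^2\}$ for $t>0$.

By the theorems of Brenier and McCann \cite{Br,Mc}, there is a convex function $\varphi:\R^d\to\R$ with $\nabla\varphi\in K$ a.e.\ in $\R^d$ and $\det\nabla^2\varphi=1$ a.e.\ in $G$. Here $\nabla^2\varphi$ is the absolutely continuous part of the Hessian. The mollifications $Z_\e$ of $\nabla\varphi$ take values in $K$. Their gradients are symmetric and positive semidefinite, and converge a.e.\ to $\nabla^2\varphi$. By dominated convergence we can fix $Z=Z_\e$ with $\int_G(1-\det\nabla Z)_+\le\delta$. The divergence theorem gives
\[
\int_{\partial^*G}\bigl(\psi(\nu_G)-Z\cdot\nu_G\bigr)\dd\Hn+\int_G(\dive Z-d)\dd x=\D(G)\le\delta .
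\]
The first integrand is nonnegative, so by \eqref{eq:matrix}
\begin{equation}\label{eq:Z}
\int_{\partial^*G}\bigl(\psi(\nu_G)-Z\cdot\nu_G\bigr)\dd\Hn+\int_G\Theta(\nabla Z)\dd x\le C\delta .
\end{equation}

\emph{Step 2: the boundary of $G$ is close to that of $K$.} Let $u(x):=Z(x)-x$. Replacing $G$ by $G+a$ and $Z$ by $Z(\cdot-a)$ replaces $u$ by $u(\cdot-a)-a$. So we may assume that $0$ is a median on $G$ of each component $u_i$. Since $K$ and $G$ have diameter at most $C$, it follows that $|u|\le C$ and $|x|\le C$ on $G$. We apply \eqref{eq:trace} to the squares of the positive and negative parts of each $u_i$. Distinguishing the cases $|\nabla u|\le1$ and $|\nabla u|>1$, we obtain
\[
\int_G|u|^2+\int_{\partial^*G}|u|^2\le C\int_G|u||\nabla u|\le\frac12\int_G|u|^2+C\int_G\Theta(\nabla Z).
\]
Hence $\int_{\partial^*G}|u|^2\le C\delta$. On $\partial^*G$ we have $|r-\psi_*(Z)|\le C|u|$ and
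\[
(1-\psi_*(Z))^2\le1-\psi_*(Z)\le\frac{\psi(\nu_G)-Z\cdot\nu_G}{\psi(\nu_G)} .
\]
Together with \eqref{eq:Z} this yields
\begin{equation}\label{eq:r}
\int_{\partial^*G}(r-1)^2\dd\Hn\le C\delta .
\end{equation}
In particular $\Hn(\partial^*G\cap\hK)\le C\delta$.

\emph{Step 3: conclusion.} Consider the Lipschitz field $Y(x):=\chi(r)r^{-d}x$. Its divergence $\chi'(r)r^{1-d}$ is bounded, nonnegative and supported in $\hK$, and it has integral $d$. The function $d/r-(d-1)-r^{-d}$ and its derivative vanish at $r=1$. Therefore, on $G$,
\begin{equation}\label{eq:fields}
|Y-x|\le C|r-1|,\qquad|d\,\pi-(d-1)x-Y|\le C(r-1)^2 .
\end{equation}
The first bound, \eqref{eq:r} and the Cauchy--Schwarz inequality give
\[
\Bigl|\int_G\dive Y-d\Bigr|=\Bigl|\int_{\partial^*G}(Y-x)\cdot\nu_G\Bigr|\le C\sqrt\delta .
\]
Hence $|G\cap\hK|\ge c$ if $\delta_0$ is small. The relative isoperimetric inequality in the interior of $\hK$, whose constant is controlled by \eqref{eq:position}, now gives \eqref{eq:core}. By the second bound in \eqref{eq:fields},
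\[
d\int_{\partial^*G}\pi\cdot\nu_G\ge d(d-1)+\int_G\dive Y-C\delta\ge d^2-C|\hK\setminus G|-C\delta\ge d^2-C\delta .
\]
Since $\per(G)\le d+\delta$, this proves \eqref{eq:osc}.
\end{proof}

In the next two lemmas we also assume that $K$ is \emph{smooth}, meaning that $\partial K$ is of class $C^\infty$ with positive curvature. The constants do not depend on this assumption. For a compact set $A$ we put $\dist_A(x):=\min_{y\in A}\psi_*(x-y)$. Then $\{\dist_A\le t\}=A+tK$ and
\begin{equation}\label{eq:triangle}
\dist_A(x+z)\le\dist_A(x)+\psi_*(z).
\end{equation}
If $x\notin A$, we can write $x=y+\dist_A(x)p$ with $y\in A$ and $p\in K$. Then $\dist_A(x-\e p)\le\dist_A(x)-\e$ for small $\e>0$, so $\psi(\nabla\dist_A)\ge1$ a.e.\ outside $A$. It follows that the positive level sets of $\dist_A$ are null, so that $t\mapsto|A+tK|$ is continuous. By the anisotropic coarea formula,
\begin{equation}\label{eq:coarea}
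|A+tK|\le|A|+\int_0^t\per(A+sK)\dd s .
\end{equation}

\begin{lemma}\label{lem:parallel}
Assume \eqref{eq:H} and let $K$ be smooth. Then $|G+TK|\le(1+T)^d+C_T\,\delta$ for every $T>0$.
\end{lemma}

\begin{proof}
We translate $G$ as in Lemma~\ref{lem:osc} and set $G_t:=G+tK$ for $0\le t\le T$.

\emph{Step 1: $G_t$ is inward minimizing.} The functional $J$ is submodular:
\[
J(F\cup A)+J(F\cap A)\le J(F)+J(A).
\]
If $A$ is a translate of $G$, then $J(A)\le J(F\cap A)$. So $J(F\cup A)\le J(F)$ for every $F$ of finite perimeter and volume. Let $\{p_j\}$ be dense in $K$ and let $U:=\bigcup_j(G+tp_j)$. By iteration and lower semicontinuity, $J(F\cup U)\le J(F)$. The set $U$ is dense in $G_t$, so by \eqref{eq:density} it has positive lower density at every point of $G_t$. Hence $|G_t\setminus U|=0$, and $J(G_t)\le J(F)$ for all $F\subset G_t$.

\emph{Step 2: a competitor.} The map $\Phi_t(x):=x+t\pi(x)$ preserves each ray from the origin and sends $r$ to $r+t\chi(r)$. It is a smooth diffeomorphism of $\R^d$ with $\Phi_t(K)=(1+t)K$. Since $\pi$ takes values in $K$, the set $F_t:=\Phi_t(G)$ is contained in $G_t$.

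For $r\ge\frac12$ put $\theta:=x/r$, $n:=\nabla\psi_*(x)$ and $a:=1+t/r$. Then $\theta\cdot n=\psi(n)=1$ and $\nabla\Phi_t=aI-(a-1)\,\theta\otimes n$. Consequently
\begin{equation}\label{eq:cof}
\det\nabla\Phi_t=a^{d-1},\qquad(\cof\nabla\Phi_t)\nu=a^{d-2}\bigl(\nu+(a-1)(\theta\cdot\nu)\,n\bigr).
\end{equation}
The Jacobian is positive everywhere. It is at most $(1+t)^{d-1}$ outside $K$ and at least $(1+t)^{d-1}$ on $K\setminus\hK$. Since $|G\setminus K|=|K\setminus G|$, we get from \eqref{eq:core}
\begin{equation}\label{eq:Ft}
|F_t|\le(1+t)^d+(1+t)^{d-1}|\hK\setminus G|\le(1+t)^d+C_T\delta .
\end{equation}

Next let $e_x(\xi):=\psi(\xi)-\pi(x)\cdot\xi$, a nonnegative sublinear function of $\xi$. By \cite[Proposition 17.1]{Ma} and the Piola identity,
\[
\per(F_t)=\int_{\partial^*G}\psi\bigl((\cof\nabla\Phi_t)\nu_G\bigr),\qquad\frac{\mathrm d}{\mathrm dt}|F_t|=\int_{\partial^*G}\pi\cdot(\cof\nabla\Phi_t)\nu_G .
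\]
The difference of these two quantities is the integral over $\partial^*G$ of $e_x((\cof\nabla\Phi_t)\nu_G)$. This integrand is at most $C_T$ everywhere. We claim that it is at most $C_Te_x(\nu_G)$ where $r\ge\frac12$. If $\theta\cdot\nu_G\ge0$, this follows from \eqref{eq:cof}, sublinearity and $e_x(n)=0$. If $\theta\cdot\nu_G<0$, it follows from $e_x(\nu_G)\ge\psi(\nu_G)\ge1/R$. By \eqref{eq:core} and \eqref{eq:osc} we conclude that
\begin{equation}\label{eq:PFt}
\per(F_t)\le\frac{\mathrm d}{\mathrm dt}|F_t|+C_T\delta .
\end{equation}

\emph{Step 3: conclusion.} Let $y(t):=|G_t|-|F_t|\ge0$. By \eqref{eq:coarea}, Step 1 and \eqref{eq:PFt},
\[
y(t)\le\int_0^t\Bigl(\per(G_s)-\frac{\mathrm d}{\mathrm ds}|F_s|\Bigr)\dd s\le\int_0^t\bigl((d+1)\,y(s)+C_T\delta\bigr)\dd s .
\]
Gronwall's lemma gives $y(T)\le C_T\delta$, and \eqref{eq:Ft} completes the proof.
\end{proof}

The next lemma is proved by sliding points along normal rays, in the spirit of Kneser's work on parallel volumes \cite{Kn}. The exponent $d-2$ appears because the vertices of the convex hull do not contribute.

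\begin{lemma}\label{lem:hull}
Let $K$ be smooth. Let $A$ be a compact set of positive measure, let $M:=\conv A$, and let $\tau>0$ satisfy $M-M\subset\tau K$. Then $N(t):=|M+tK|-|A+tK|$ satisfies
\[
N(t)\le(t/\tau)^{d-2}N(2\tau)\qquad\text{for all }t\ge2\tau .
\]
\end{lemma}

\begin{proof}
If $A'\subset A\subset A'+\e K$, then $|A+(t-\e)K|\le|A'+tK|\le|A+tK|$, and likewise for the convex hulls. By continuity of the parallel volume it is therefore enough to prove the inequality when $A$ is finite and $M$ is a $d$-dimensional polytope.

Every $x\notin M$ can be written in exactly one way as $x=y+s\nabla\psi(\nu)$, where $s>0$, $y\in\partial M$, and $\nu$ is an outer unit normal to $M$ at $y$. Here $s=\dist_M(x)$, and $\nu$ is the normal to $M+sK$ at $x$. Let $y$ range over the relative interior of a $j$-dimensional face $F$. Then $\nu$ ranges over a spherical polytope $\Sigma_F$ of dimension $d-1-j$, and the Jacobian of $(y,\nu,s)\mapsto x$ has the form $s^{d-1-j}\omega_F(\nu)$. Since $M\subset A+\tau K$, the area formula gives, for $t\ge2\tau$,
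\[
N(t)=\sum_{j=0}^{d-1}\ \sum_{\dim F=j}\int_F\int_{\Sigma_F}\omega_F(\nu)\int_{H_t(y,\nu)}s^{d-1-j}\dd s\dd\mathcal H^{d-1-j}(\nu)\dd\mathcal H^j(y),
\]
where
\[
H_t(y,\nu):=\{s\in(0,t]\,:\,\dist_A(y+s\nabla\psi(\nu))>t\}.
\]

If $j=0$, then $y\in A$ and $H_t(y,\nu)$ is empty. In general $\dist_A(y)\le\tau$, so $H_t(y,\nu)\subset(t-\tau,t]$ by \eqref{eq:triangle}. For $s\in H_t(y,\nu)$ put $s':=s-(t-2\tau)\in(\tau,2\tau]$. By \eqref{eq:triangle},
\[
\dist_A(y+s'\nabla\psi(\nu))>t-(s-s')=2\tau,
\]
so $s'\in H_{2\tau}(y,\nu)$. Moreover $s^{d-1-j}\le(t/\tau)^{d-2}(s')^{d-1-j}$ for $j\ge1$. Inserting this in the formula for $N(t)$ proves the lemma.
\end{proof}

\begin{proof}[Proof of the Main Lemma]
The statement is invariant under translations of $K$, and under volume-preserving linear maps applied to $K$, $E$ and $L$ together. By John's theorem we may assume $B_{2/R}\subset K\subset B_{R/2}$ with $R=R(d)$. Put $\delta:=2(d+1)\D(E)$. If $\delta=0$, then $E$ is a translate of $K$. If $\delta\ge\delta_0$, we can take $L=K$. So let $0<\delta<\delta_0$. We claim that there is a convex body $M_0$ with
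\begin{equation}\label{eq:M0}
|E\setminus M_0|\le\D(E),\qquad\int h_{M_0}\dd S_K\le d+C\delta,\qquad\diam M_0\le C .
\end{equation}

Suppose first that $K$ is smooth; here we use only \eqref{eq:position}. Let $G_0$ and $G$ be given by Lemma~\ref{lem:select}, with $G$ compact, and let $M:=\conv G$. By Lemma~\ref{lem:trace} there is $\tau=\tau(d)$ with $M-M\subset\tau K$. Set
\[
q(t):=|M+tK|-(1+t)^d,\qquad\sigma(t):=|M+tK|^{1/d}-(1+t).
\]
By the Brunn--Minkowski inequality, $\sigma$ is nonnegative and nondecreasing, and $|G+tK|\ge(1+t)^d$. Also $\sigma\le\tau$, and so
\[
d\,t^{d-1}\sigma(t)\le q(t)\le d\,(1+t+\tau)^{d-1}\sigma(t).
\]
For $T\ge2\tau$, Lemmas~\ref{lem:parallel} and \ref{lem:hull} with $A=G$ give
\[
d\,T^{d-1}\sigma(T)\le q(T)\le N(T)+C_T\delta\le(T/\tau)^{d-2}q(2\tau)+C_T\delta\le C_1T^{d-2}\sigma(T)+C_T\delta,
\]
where $C_1$ does not depend on $T$. Choosing $T:=\max\{2\tau,C_1\}$ we obtain $\sigma(T)\le C\delta$. Hence $0\le q\le C\delta$ on $[0,T]$. Since $q$ is a polynomial of degree less than $d$, all its coefficients are at most $C\delta$ in absolute value. By \eqref{eq:poly}, the coefficient of $t^{d-1}$ is $\int h_M\dd S_K-d$. Thus $M_0:=|G_0|^{1/d}M$ satisfies \eqref{eq:M0}.

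For general $K$, take smooth bodies $K_j\to K$ of unit volume. For large $j$ they satisfy \eqref{eq:position}, and the deficit of $E$ with respect to $K_j$ tends to $\D(E)$. The corresponding bodies $M_{0,j}$ have bounded diameter and contain at least half of $E$, so they stay in a bounded set. A subsequence converges in the Hausdorff metric. Its limit satisfies \eqref{eq:M0}, by continuity of mixed volumes.

Finally let $M_1:=\{x:x\cdot\xi\le h_{M_0}(\xi)\text{ for all }\xi\in\supp S_K\}$. This convex body contains $M_0$, and $h_{M_1}=h_{M_0}$ on $\supp S_K$. By \eqref{eq:M0} and \eqref{eq:wulff}, $\bigl||M_1|-1\bigr|\le C\delta$. Let $L$ be the dilation of $M_1$ about one of its points that has unit volume. Then
\[
|E\triangle L|=2|E\setminus L|\le2|E\setminus M_1|+2\bigl||M_1|-1\bigr|\le C\delta,
\]
and $\D^*(L)=|M_1|^{-1/d}\int h_{M_0}\dd S_K-d\le C\delta$.
\end{proof}

\section{Proof of the quadratic bound}\label{sec:quadratic}

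We begin with the first variation. The formula for the volume is Aleksandrov's lemma \cite[Section 7.5]{Sch}, and the one for the Riesz energy is the variational formula for chord integrals of \cite{LXYZ}. We include a short proof, which will also serve for other kernels.

\begin{lemma}\label{lem:var}
Let $\Omega\subset\Sp$ be closed and not contained in a closed hemisphere. Let $h_t\in C(\Omega)$ be positive, with $h_t=h_0+tf+o(t)$ uniformly as $t\downarrow0$. Put $K_t:=[h_t]$ and $K:=[h_0]$. Then $\nu_K\in\Omega$ a.e.\ on $\partial K$, and
\[
\frac{\mathrm d}{\mathrm dt}\Big|_{0^+}|K_t|=\int f\dd S_K,\qquad\frac{\mathrm d}{\mathrm dt}\Big|_{0^+}\nl(K_t)=2\int_{\partial K}v_K\,f(\nu_K)\dd\Hn .
\]
\end{lemma}

\begin{proof}
For $x\in\partial K$ let $\rho_t(x):=\max\{s:sx\in K_t\}$. Then $\rho_t=1+O(t)$ uniformly, and
\[
\frac1{\rho_t(x)}=\max_{\xi\in\Omega}\frac{x\cdot\xi}{h_t(\xi)} .
\]
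For $t=0$ every maximizer is an outer normal to $K$ at $x$. So for a.e.\ $x$ the maximizer is unique and equals $\nu_K(x)$, and $h_0(\nu_K)=x\cdot\nu_K$. Differentiating the maximum gives $(\rho_t-1)/t\to f(\nu_K)/(x\cdot\nu_K)$. If $w_t\to w$ locally uniformly and $w$ is continuous, it follows that
\[
\frac1t\Bigl(\int_{K_t}w_t-\int_Kw_t\Bigr)=\int_{\partial K}\frac{x\cdot\nu_K}t\int_1^{\rho_t(x)}w_t(sx)s^{d-1}\dd s\dd\Hn\longrightarrow\int_{\partial K}w\,f(\nu_K)\dd\Hn .
\]
The choice $w_t=1$ gives the first formula. For the second take $w_t=v_{K_t}+v_K$. The left-hand side is then $(\nl(K_t)-\nl(K))/t$, because $k$ is even. Since $k$ is locally integrable, $v_K$ is continuous and $w_t\to2v_K$ locally uniformly.
\end{proof}

The main estimate of this section concerns the covariogram at a single point, and does not involve the kernel. From now on $c$ and $C$ depend only on $d$, unless stated otherwise.

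\begin{lemma}\label{lem:cov}
Let $L$ be a convex body with $|L|=1$ and let $K_t:=(1-t)K+tL$. For all $z\ne0$ and $t\in(0,1)$,
\begin{equation}\label{eq:cov}
\frac{g_{K_t}(z)-g_K(z)}t\le g_L(z)-g_K(z)+\frac{|K_t|-1}t+C\,\D^*(L).
\end{equation}
\end{lemma}

\begin{proof}
Choose coordinates $x=(y,x_d)\in\R^{d-1}\times\R$ in which $z=(0,s)$ with $s>0$. For a convex body $M$, let $M'$ be its projection on $\R^{d-1}$, and let $X_M(y)$ be the length of its chord over $y\in M'$.

\emph{Step 1: concavity.} Consider the truncated Steiner symmetral
\[
M^s:=\bigl\{(y,x_d)\,:\,y\in M',\ 2|x_d|\le\min\{X_M(y),s\}\bigr\}.
\]
Its volume is $\int_{M'}\min\{X_M,s\}=|M|-g_M(z)$. For $y_0\in K'$ and $y_1\in L'$ we have
\[
X_{K_t}((1-t)y_0+ty_1)\ge(1-t)X_K(y_0)+tX_L(y_1).
\]
As $\min\{\cdot,s\}$ is concave and nondecreasing, $(K_t)^s\supset(1-t)K^s+tL^s$. Put $b_t:=|K_t|-g_{K_t}(z)$ for $t\in[0,1]$. The Brunn--Minkowski inequality and the convexity of the $d$-th power give
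\[
b_t\ge\bigl((1-t)b_0^{1/d}+tb_1^{1/d}\bigr)^d\ge b_0+t\bigl(b_1-b_0-Q(b_0,b_1)\bigr),
\]
where
\[
Q(p,q):=(d-1)p+q-d\,p^{1-1/d}q^{1/d}.
\]
Since $b_1-b_0=g_K(z)-g_L(z)$, inequality \eqref{eq:cov} will follow from
\begin{equation}\label{eq:Q}
Q(b_0,b_1)\le C\,\D^*(L).
\end{equation}

\emph{Step 2: the Knothe map.} We argue as in Gromov's proof of the isoperimetric inequality \cite[Appendix I]{MS}. Let $S$ be the Knothe map from the interior of $K$ to the interior of $L$. It preserves volume, and its $i$-th component depends only on $x_1,\dots,x_i$. This component is obtained by matching the conditional distribution functions of the $i$-th coordinate in $K$ and in $L$.

By Brunn's theorem these distribution functions are quotients of powers of positive concave functions. They are therefore locally Lipschitz, and their derivative in the $i$-th variable is continuous and positive. By induction on $i$, the map $S$ is locally Lipschitz. Almost everywhere we have $\partial_iS_i>0$ and $\prod_i\partial_iS_i=1$. For $0<\rho<1$,
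\[
\int_{\rho K}\dive S=\int_{\partial(\rho K)}S\cdot\nu\le\rho^{d-1}\int h_L\dd S_K .
\]
Letting $\rho\uparrow1$ we get $\int_K(\dive S-d)\le\D^*(L)$.

Write $S(y,x_d)=(S'(y),S_d(y,x_d))$. The map $S'$ sends $X_K\dd y$ to $X_L\dd y$, and $S_d(y,\cdot)$ is affine with slope $a(y):=X_L(S'(y))/X_K(y)$. By the arithmetic--geometric mean inequality,
\[
\dive S-d\ge a+(d-1)a^{-\frac1{d-1}}-d\ge c\min\{1,(a-1)^2\}.
\]
Therefore
\begin{equation}\label{eq:knothe}
\int_{K'}X_K\min\{1,(a-1)^2\}\dd y\le C\,\D^*(L).
\end{equation}

\emph{Step 3: proof of \eqref{eq:Q}.} Let $m_0:=\min\{X_K,s\}$ and $m_1:=\min\{X_K,s/a\}$. Then $b_0=\int_{K'}m_0$ and
\[
b_1=\int_{L'}\min\Bigl\{1,\frac s{X_L}\Bigr\}X_L=\int_{K'}\min\Bigl\{1,\frac s{aX_K}\Bigr\}X_K=\int_{K'}m_1 .
\]
H\"older's inequality gives $Q(b_0,b_1)\le\int_{K'}Q(m_0,m_1)$. The function $Q$ is one-homogeneous and vanishes to second order on the diagonal, so $Q(p,q)\le C(p-q)^2/\max\{p,q\}$. Both $m_0$ and $m_1$ are at most $X_K$, and $m_1/m_0$ lies between $1$ and $1/a$. Hence
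\[
Q(m_0,m_1)\le CX_K\bigl(1-\min\{a,1/a\}\bigr)^2\le CX_K\min\{1,(a-1)^2\},
\]
and \eqref{eq:Q} follows from \eqref{eq:knothe}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quad}]
Fix $\eta>0$ and let $U:=(1+\eta)(K-K)$. For small $t$, both $g_K$ and $g_{K_t}$ vanish outside $U$. We multiply \eqref{eq:cov} by $k\ge0$ and integrate over $U$:
\[
\frac{\nl(K_t)-\nl(K)}t\le\int_Uk\,g_L-\nl(K)+\Bigl(\frac{|K_t|-1}t+C\,\D^*(L)\Bigr)\int_Uk .
\]
The support function of $K_t$ is $\psi+t(h_L-\psi)$. By Lemma~\ref{lem:var}, as $t\downarrow0$ the left-hand side tends to $2\int_{\partial K}v_K(h_L-\psi)(\nu_K)$, and $(|K_t|-1)/t$ tends to $\D^*(L)$. Letting $\eta\downarrow0$ gives \eqref{eq:quad}.
\end{proof}

\section{Proofs of the results in Section~\ref{sec:main}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $|E|=1$ and let $L$ be given by the Main Lemma. The constant $\lambda$ in \eqref{eq:bal} is nonnegative, so
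\[
\int_{\partial K}v_K\,(h_L-\psi)(\nu_K)\dd\Hn=\lambda\,\D^*(L)\ge0 .
\]
Also $g_L\le g_E+2|L\setminus E|=g_E+|E\triangle L|$. Proposition~\ref{prop:quad} and the Main Lemma now give
\begin{equation}\label{eq:key}
\nl(K)-\nl(E)\le\bigl(|E\triangle L|+C\,\D^*(L)\bigr)\int_{K-K}k\le C\,\D(E)\int_{K-K}k .
\end{equation}

If $z=(p-q)/2$ with $p,q\in K$, then $(p+K)/2\subset K\cap(K+z)$. Thus $g_K\ge2^{-d}$ on $\frac12(K-K)$, and by homogeneity of $k$,
\[
\nl(K)\ge2^{-d}\,2^{\alpha-d}\int_{K-K}k\ge4^{-d}\int_{K-K}k .
\]
With \eqref{eq:key} this proves the lower bound in \eqref{eq:main}.

For the upper bound, test \eqref{eq:threshold} with two disjoint translates of $2^{-1/d}K$. Their union has deficit $d(2^{1/d}-1)$, and its nonlocal energy tends to $2^{\alpha/d-1}\nl(K)$ as they move apart.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Set
\[
\lambda:=\frac1d\int_{\partial K}v_K\,\psi(\nu_K)\dd\Hn,\qquad\ell(f):=\int_{\partial K}(v_K-\lambda)f(\nu_K)\dd\Hn,
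\]
so that $\ell(\psi)=0$. Since $K$ is not balanced, there is $f\in C(\Sp)$ with $\ell(f)<0$.

We first replace $f$ by a support function. For small $\e>0$ let $L_\e:=[\psi+\e f]$. Then $h_{L_\e}\le\psi+\e f$, while \eqref{eq:wulff} and Lemma~\ref{lem:var} give
\[
\int h_{L_\e}\dd S_K\ge d\,|L_\e|^{1/d}=\int(\psi+\e f)\dd S_K+o(\e).
\]
So $h_{L_\e}=\psi+\e f+o(\e)$ in $L^1(S_K)$. As $v_K$ is bounded on $\partial K$, we get $\ell(h_{L_\e})=\e\ell(f)+o(\e)$. Fix $L=L_\e$ with $\ell(h_L)<0$.

Let $\widehat K_t:=|K+tL|^{-1/d}(K+tL)$. By \eqref{eq:poly} we have $\per(\widehat K_t)=d+O(t^2)$, and the support function of $\widehat K_t$ is
\[
\psi+t\Bigl(h_L-\frac\psi d\int h_L\dd S_K\Bigr)+O(t^2).
\]
Lemma~\ref{lem:var} yields $\nl(\widehat K_t)=\nl(K)+2t\,\ell(h_L)+o(t)$. Hence there are $c_1,c_2,t_0>0$, independent of $\gamma$, such that
\[
\en(\widehat K_t)\le\en(K)+c_1t^2-c_2\gamma t\qquad\text{for }0\le t\le t_0 .
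\]
So $K$ is not a minimizer for any $\gamma>0$.

For small $\gamma$ we can take $t=c_2\gamma/(2c_1)$. Every solution $E_\gamma$ then satisfies, by \eqref{eq:fmp} and \eqref{eq:lip},
\[
c_d\,\mathcal A(E_\gamma)^2+\frac{c_2^2}{4c_1}\gamma^2\le\gamma\bigl(\nl(K)-\nl(E_\gamma)\bigr)\le C_{d,\alpha}\,\gamma\,\mathcal A(E_\gamma).
\]
This gives both bounds on $\mathcal A(E_\gamma)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
(a) The measures $\mu_K$ and $S_K$ are concentrated on a single orbit of a compact group and are invariant under it. They are therefore proportional.

(b) Volume and $\nl$ are invariant under translations. So Lemma~\ref{lem:var} with linear $f$ gives
\begin{equation}\label{eq:centre}
\int\xi\dd\mu_K(\xi)=\int\xi\dd S_K(\xi)=0 .
\end{equation}
The $d+1$ normals of a simplex satisfy only one linear relation up to a factor, so $\mu_K$ and $S_K$ are proportional. For a right circular cone, symmetry gives $\mu_K=\lambda_1S_K$ on the set of lateral normals, and $\mu_K=\lambda_2S_K$ at the normal of the base. The axial component of \eqref{eq:centre} forces $\lambda_1=\lambda_2$.

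(c) We maximize $\nl$ among the convex bodies of unit volume that are intersections of half-spaces with outer normals in $\Omega$. For such a body $M$ and any $\rho>0$,
\[
v_M(x)\le\rho^{-\alpha}+\int_{M\cap B_\rho(x)}k(x-y)\dd y .
\]
Hence $\nl(M)\to0$ as the minimal width of $M$ tends to zero. Along a maximizing sequence the inradii are therefore bounded below, and the diameters are bounded above because the volume is fixed. After translations, a subsequence converges to a maximizer $K=[h]$ with $h\in C(\Omega)$ positive.

By scaling, $K$ maximizes $\nl(M)/|M|^{2-\alpha/d}$ among all bodies $M=[h+tf]$ with $f\in C(\Omega)$. Lemma~\ref{lem:var}, applied to $f$ and $-f$, shows that $\supp S_K\subset\Omega$ and that \eqref{eq:bal} holds with $\lambda=(1-\frac\alpha{2d})\nl(K)$.

Now take finite sets $\Omega_j$ that become dense in $\Sp$. Choose them so that different two-element subsets $\{\xi,\xi'\}\subset\Omega_j$ have different scalar products $\xi\cdot\xi'$. Let $K_j$ be the corresponding maximizers. Comparison with polytopes circumscribed about a ball shows that $\nl(K_j)\to\nl(B)$. By the compactness just used and the equality case of the Riesz rearrangement inequality \cite[Theorem 3.9]{LL}, $K_j\to B$ up to translations. So the number of facets of $K_j$ tends to infinity. A symmetry of $K_j$ permutes the facet normals and preserves their scalar products, so it maps every pair of them to itself. As there are at least three normals, it fixes each one, and it is the identity.

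(d) If $K$ is strictly convex, then $\nabla\psi$ is continuous on $\Sp$ and $\nabla\psi(\nu_K(x))=x$. Taking $f=v_K\circ\nabla\psi-\lambda$ in \eqref{eq:bal} shows that $v_K=\lambda$ on $\partial K$. We conclude with the convex case of the Steiner symmetrization argument of \cite{GPSY}.

In any orthonormal coordinates, write $K=\{(y,s):y\in K',\ |s-m(y)|\le X(y)/2\}$. The difference between the values of $v_K$ at the upper and lower ends of the chord over $y$ is $\int_{K'}W(y,y')\dd y'$, where
\[
W(y,y'):=\int_{|X(y)-X(y')|/2}^{(X(y)+X(y'))/2}\bigl(k(y-y',\mu+\tau)-k(y-y',\mu-\tau)\bigr)\dd\tau,\qquad\mu:=m(y)-m(y').
\]
This difference is zero. The function $W$ is antisymmetric, and it is integrable because $v_K$ is bounded. Hence
\[
0=\iint m(y)\,W(y,y')\dd y\dd y'=\frac12\iint\mu\,W(y,y')\dd y\dd y' .
\]
But $\mu W<0$ for interior points $y,y'$ with $\mu\ne0$, so $m$ is constant. Thus $K$ has a hyperplane of symmetry orthogonal to every direction, and it is a ball.
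\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
By the divergence theorem (see \cite[Section 2.3]{Ne}), the integral in the statement equals
\[
\per(E)-(d-1)\int_E\frac{\dd x}{\psi_*(x-y)} .
\]
This expression is invariant under volume-preserving linear maps. By John's theorem for $K\cap(-K)$, we may assume \eqref{eq:position} with $R=R(d,\kappa)$. In this proof the constants depend on $d$ and $\kappa$.

Let $\delta:=2(d+1)\D(E)$. The cases $\delta=0$ and $\delta\ge\delta_0$ are trivial. Otherwise take $G_0$ and $G$ from Lemma~\ref{lem:select}, and translate $G$ as in Lemma~\ref{lem:osc}. The nonnegative function $\dive\pi$ equals $(d-1)/r$ outside $\hK$, and the two functions have the same integral over $\hK$. Also $\int_Ar^{-1}\le C|A|^{(d-1)/d}$ for every measurable set $A$. By \eqref{eq:core} and \eqref{eq:osc},
\[
(d-1)\int_G\frac{\dd x}r\ge\int_G\dive\pi\dd x-(d-1)\int_{\frac12K\setminus G}\frac{\dd x}r\ge\per(G)-C\delta\ge d-C\delta .
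\]
Since $E\supset G_0=y+|G_0|^{1/d}G$ for some $y$, we obtain
\[
(d-1)\int_E\frac{\dd x}{\psi_*(x-y)}\ge|G_0|^{\frac{d-1}d}(d-C\delta)\ge d-C\delta .
\]
As $\per(E)=d+\D(E)$, the theorem follows.
\end{proof}

\section{General kernels}\label{sec:kernels}

The characterization of minimality uses very little about the Riesz kernel. Let $k:\R^d\to[0,\infty]$ be even and locally integrable. Define $v_E$, $\nl$, $\gamma_*(K)$ and balanced bodies as in Section~\ref{sec:main}, with $\inf\emptyset=\infty$.

\begin{theorem}[Minimality for general kernels]\label{thm:kernels}
If $K$ is balanced with respect to $k$, then
\[
\gamma_*(K)\ge c_d\Bigl(\int_{K-K}k\Bigr)^{-1},
\]
where $c_d>0$ depends only on $d$. Otherwise $\gamma_*(K)=0$.
\end{theorem}

\begin{proof}
The Main Lemma and Lemma~\ref{lem:cov} do not involve the kernel. The proofs of Lemma~\ref{lem:var} and Proposition~\ref{prop:quad} use only that $k$ is nonnegative, even and locally integrable. So \eqref{eq:key} holds for balanced $K$, which is the first claim. If $K$ is not balanced, the bodies $\widehat K_t$ from the proof of Theorem~\ref{thm:main}(ii) show that $\gamma_*(K)=0$.
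\end{proof}

\begin{remark}
The proof of Proposition~\ref{prop:examples}(b) shows that a simplex is balanced for every such kernel, radial or not. The ball and the polytopes of \cite{BCT} are balanced for every radial kernel, monotone or not. In all these cases the Wulff shape is the unique minimizer for small $\gamma$, up to translations.
\end{remark}

\end{document}
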